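\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bI}{\mathbf{I}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stark resonance clusters at all field strengths]{Semiclassical
Szeg\"o Limit of Hydrogen Stark Resonance Clusters at All Field Strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hislop and Villegas-Blas found the limiting distribution of the resonance
clusters of the hydrogen atom in an electric field of size $h^{6+\delta}$.
We prove that their formula holds for every field that vanishes with $h$, and
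that it fails for small fixed fields. We then determine the limit for every
fixed field strength, including those above the classical ionization
threshold. It is the distribution of the analytic continuation, in the field,
of the classical energy written as a function of the actions. The proof
labels the resonances by the complex zeros of the separated eigenfunctions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Szeg\"o limits for resonance clusters}

A small perturbation splits a highly degenerate eigenvalue into a cluster.
When the classical flow is periodic, the normalized shifts are asymptotically
distributed like the averages of the perturbation over the orbits. This
principle goes back to Weinstein \cite{W} and Guillemin \cite{G}. Uribe and
Villegas-Blas \cite{UV} proved it for bounded perturbations of the hydrogen
atom of size $h^{1+\delta}$.

Hislop and Villegas-Blas \cite{HV} treated the Stark Hamiltonian
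\[
H(h,g)=-\frac{h^2}{2}\Delta-\frac1{|x|}+gx_1,\qquad h=\frac1N,\quad
g=\epsilon(h)F,
\]
on $L^2(\R^3)$, with $F>0$ fixed. The eigenvalue $-1/2$ of $H(h,0)$ has
multiplicity $N^2$ and turns into a cluster of resonances. They obtained the
Szeg\"o limit for $\epsilon(h)=h^{6+\delta}$ and analytic test functions. See
\cite{PV} for the explicit form of the limit measure, and \cite{AHV} for the
Zeeman effect. At fixed field, Kameoka \cite{K} proved a Weyl law for the
exponentially narrow Stark resonances of smooth potential wells. We know of no
result on the distribution of hydrogen clusters in fields stronger than those
of \cite{HV}.

Neighboring clusters overlap once $g$ exceeds about $h/3$, and then no contour
separates them. We therefore define the cluster by continuation. Fix $N$, take
the resonances that tend to $-1/2$ as $g\downarrow0$, and continue them
analytically along $g>0$. They will be labeled by the $N^2$ triples of integers
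\[
\bn=(n_1,n_2,m),\qquad n_1,n_2\ge0,\qquad n_1+n_2+|m|+1=N .
\]
In the range of \cite{HV} this is the cluster considered there.

\begin{theorem}\label{th:weak}
There are $g_0,C>0$, independent of $N$, such that the cluster consists of
$N^2$ resonances $z_\bn(g)$, analytic on $(0,g_0]$, with
\begin{equation}\label{eq:first}
\Big|z_\bn(g)+\frac12-\frac32\,g\,\frac{n_1-n_2}{N}\Big|\le Cg^2 .
\end{equation}
Consequently, for any $\epsilon(h)>0$ with $\epsilon(h)\to0$ and any
continuous $\rho:\C\to\C$,
\begin{equation}\label{eq:szego}
\lim_{N\to\infty}\frac1{N^2}\sum_\bn
\rho\Big(\frac{z_\bn(\epsilon F)+1/2}{\epsilon}\Big)
=\int_{-1}^1\rho\Big(\frac32Fk\Big)(1-|k|)\,dk .
\end{equation}
\end{theorem}

The right side is the integral over Kepler orbits in \cite[Theorem 1]{HV}.
Indeed, the orbit average of $x$ is $-3/2$ times the Runge--Lenz vector, which
under the Liouville measure is the mean of two independent uniform unit
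vectors.

To describe fixed fields, let
$\triangle=\{\bI=(I_1,I_2): I_1,I_2>0,\ I_1+I_2<1\}$ and put
$\ell=(1-I_1-I_2)/2$. For small $g$, let $\cE(\bI,g)$ be the solution $z$ near
$-1/2$ of
\begin{equation}\label{eq:BS}
I_j=\frac1\pi\int\Big(\frac z2+\frac{\beta_j}{\xi}-\frac{\ell^2}{\xi^2}
+(-1)^j\frac g4\,\xi\Big)^{1/2}d\xi\quad(j=1,2),\qquad\beta_1+\beta_2=1 .
\end{equation}
The integrals run between the two turning points that stay bounded as
$g\to0$. Thus $\cE$ is the energy of the classical torus with actions
$I_1,I_2$ and angular momentum $\pm2\ell$. At $g=0$ the equations read
$I_j+\ell=\beta_j(-2z)^{-1/2}$. Writing them as contour integrals and using
the implicit function theorem, we see that $\cE$ is holomorphic in a disk
about $g=0$ independent of $\bI$. Our main result is the following.

\begin{theorem}\label{th:main}
For each $\bI\in\triangle$, the function $\cE(\bI,\cdot)$ extends
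holomorphically to $\Im g>0$, and the extension has continuous boundary values
$\cE(\bI,g)$ on $\triangle\times(0,\infty)$. Moreover:
\begin{enumerate}
\item Let $\triangle'\subset\triangle$ be compact and $0<g_1<g_2<\infty$. For
large $N$, every $z_\bn$ with $(n_1,n_2)/N\in\triangle'$ continues
analytically, as a resonance, along $(0,g_2]$. Uniformly in these $\bn$ and in
$g\in[g_1,g_2]$,
\[
z_\bn(g)-\cE\big((n_1,n_2)/N,\,g\big)\longrightarrow0 .
\]
\item If $\epsilon(h)F\to g\in(0,\infty)$, then all but $o(N^2)$ of the
branches continue to $\epsilon F$. Summing over these branches, for bounded
continuous $\rho$,
\[
\lim_{N\to\infty}\frac1{N^2}\sum_\bn\rho\big(z_\bn(\epsilon F)\big)
=2\int_\triangle\rho\big(\cE(\bI,g)\big)\,dI_1dI_2 .
\]
\item Let $g_c(\bI)$ be the field at which the torus with actions $\bI$
reaches the top of the barrier. Then $\cE(\bI,g)$ is real for $g\le g_c(\bI)$,
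and $\Im\cE(\bI,g)<0$ for $g>g_c(\bI)$.
\end{enumerate}
\end{theorem}

Expanding \eqref{eq:BS} gives the classical part of the quadratic Stark
formula \cite[\S77]{LL}: with $k=I_1-I_2$,
\[
\cE=-\tfrac12+\tfrac32kg-\tfrac1{16}(17-3k^2-36\ell^2)g^2+O(g^3).
\]
The mean of $(\cE+\frac12)/g$ is therefore $-\frac{15}{16}g+O(g^2)$, while the
measure in \eqref{eq:szego} has mean zero. So \eqref{eq:szego} fails for every
small constant $\epsilon>0$, and the hypothesis $\epsilon\to0$ cannot be
relaxed to smallness. For $g>g_0$ we do not follow the $o(N^2)$ branches with
labels near $\partial\triangle$, and we do not treat $\epsilon\to\infty$.

Several ingredients are known. The reduction to anharmonic oscillators was used
rigorously by Graffi and Grecchi \cite{GG}. Labeling eigenvalues by the zeros
in a sector is due to Loeffel and Martin \cite{LM}; see also \cite{GM}. The
accumulation of zeros on Stokes lines is studied in \cite{EGS,Hz}. Complex
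classical solutions above the threshold appear in the formal $1/n$ expansion of
Popov, Mur, Sergeev and Weinberg \cite{PMSW}. The main difficulty is that the
resonances leave the Loeffel--Martin sector and enter the region of the
Bender--Wu branch points \cite{BW}, where labels can be exchanged. The new step,
Lemma \ref{le:split}, uses the coupling between the two oscillators to show
that, in the semiclassical limit, the resonances avoid the configurations in
which the labels are lost.

\subsection{Contents}
Section \ref{s:scale} reduces the problem to one ordinary differential
equation. Theorem \ref{th:weak} is proved in section \ref{s:weak}. Section
\ref{s:zeros} describes the semiclassical limit of the zeros, and section
\ref{s:cont} completes the proof of Theorem \ref{th:main}. An inequality for
the action integral is proved in the appendix.

\section{Scaling and separation of variables}\label{s:scale}

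We write $\omega=e^{i\pi/3}$ and
\[
S=\{|\arg t|\le\pi/3\}\cup\{0\},\qquad T=\{t\ne0:-\pi/3\le\arg t\le0\}.
\]
Let $\xi=|x|+x_1$ and $\eta=|x|-x_1$, let $\phi$ be the azimuth, and put
$\ell=h|m|/2$. The function $y_1(\xi)y_2(\eta)e^{im\phi}$ solves $H\psi=z\psi$
if
\[
h^2(\xi\partial_\xi)^2y_1=\big(\tfrac g4\xi^3-\tfrac z2\xi^2-\beta_1\xi
+\ell^2\big)y_1,
\]
and $y_2$ solves the same equation with $-g$ and $\beta_2=1-\beta_1$. Set
$\kappa=(4/g)^{1/3}$, $\xi=\kappa t$ and $\eta=\omega\kappa t$. Both equations
become
\begin{equation}\label{eq:M}
h^2(t\partial_t)^2y=Py,\qquad P(t)=t^3-Et^2-Zt+\ell^2 .
\end{equation}
The parameters are $(E,Z_1)$ and $(\omega^2E,Z_2)$ respectively, where
$E=\kappa^2z/2$, $Z_1=\kappa\beta_1$ and $Z_2=\omega\kappa\beta_2$. The
constraint on $\beta_1+\beta_2$ becomes
\begin{equation}\label{eq:kappa}
Z_1+\bar\omega Z_2=\kappa .
\end{equation}

Equation \eqref{eq:M} has a regular solution, equal to $t^{|m|/2}$ times an
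entire function with value $1$ at $0$. It also has a solution that decays as
$t\to+\infty$. Both can be taken entire in $(E,Z)$, and so is their Wronskian
$D(E,Z)$. By the Liouville--Green approximation \cite[Chapter 6]{O}, the
decaying solution satisfies
\begin{equation}\label{eq:inf}
ht\,y'/y=-t^{3/2}(1+o(1)),\qquad t\to\infty,\quad|\arg t|\le\pi-\delta,
\end{equation}
for each $\delta>0$, uniformly for $h\le1$ and bounded $E,Z,\ell$. We call
$(E,Z)$ an \emph{eigenpair} if $D(E,Z)=0$. An \emph{exact triple} is a point
$(E,Z_1,Z_2)$ such that $(E,Z_1)$ and $(\omega^2E,Z_2)$ are eigenpairs and the
number $\kappa$ in \eqref{eq:kappa} lies in $T$. The interior of $T$
corresponds to $\Im g>0$.

Along a ray $t=re^{i\varphi}$, the flux $J=\Im(\bar y\,hty')$ of an
eigenfunction satisfies
\[
J(0)=0,\qquad hr\,\partial_rJ=|y|^2\Im P .
\]
On the ray $\bar\omega\R_+$ we have $\Im P=r(A+Br)$, where
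\[
A=-\Im(\bar\omega Z),\qquad B=\Im(\omega E).
\]

\begin{lemma}\label{le:flux}
For an eigenpair, $A>0$ or $B>0$. Furthermore:
\begin{enumerate}
\item[(a)] $\Im E$ and $\Im Z$ have opposite signs or both vanish;
\item[(b)] if $E\notin S^\circ$, then $Z\in S\setminus\{0\}$;
\item[(c)] if $Z\in S$, then $J>0$ on $\bar\omega\R_+$ and $y$ has no zero on
$\partial S\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\R_+$ the flux vanishes at both ends, which gives (a). On $\bar\omega\R_+$
it is positive for large $r$ by \eqref{eq:inf}, so $A>0$ or $B>0$. For (b), we
may assume $\Im E\le0$ by conjugation. Then $B\le0$, so $A>0$, and
$\Im Z\ge0$; hence $Z\in S\setminus\{0\}$. If $Z\in S$, then $A\ge0$. So $J$
either increases, or increases and then decreases, and it is positive
throughout. The ray $\omega\R_+$ is treated by conjugation.
\end{proof}

For $Z\in S$, let the \emph{index} $\nu$ be the number of zeros of $y$ in
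$S^\circ$. By (c) and \eqref{eq:inf}, it is finite and locally constant on the
set of such eigenpairs.

The involution
$(E,Z_1,Z_2)\mapsto(\overline{\omega^2E},\bar Z_2,\bar Z_1)$ preserves the set
of triples and exchanges the two pairs. So it is enough to make statements
about the first pair. Define the closed set
\[
X=(T\cup\{0\})\times(\omega^2T\cup\{0\}).
\]
Properties (a) and (b) alone imply that every triple satisfies
\begin{equation}\label{eq:dich}
Z_1\in S\quad\text{or}\quad(E,Z_1)\in X .
\end{equation}
Indeed, if $Z_1\notin S$, then $E\in S^\circ$. So
$\arg\omega^2E\in(\pi/3,\pi)$, and $\arg Z_2\in[-\pi/3,0)$. Therefore
$Z_1=\kappa+\omega^2Z_2$ has argument in $(\pi/3,2\pi/3)$, and $\Im E<0$.

\section{Resonances in weak fields}\label{s:weak}

\subsection{Dilation analyticity}
The resonances are the eigenvalues of the operator obtained from $H(h,g)$ by
the dilation $x\mapsto e^{i\theta}x$, $0<\theta<\pi/3$, on the domain
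$D(\Delta)\cap D(x_1)$. We use Herbst's theorem
\cite[Theorems III.2, III.3]{He}: its spectrum is discrete and independent of
$\theta$, and for fixed $N$ and small $g$ it has exactly $N^2$ eigenvalues near
$-1/2$, counted with algebraic multiplicity.

An exact triple with $\kappa>0$ gives the resonance $z=2E/\kappa^2$. Indeed,
the dilated product $y_1y_2e^{im\phi}$ involves the two eigenfunctions on the
rays $\arg t=\theta$ and $\arg t=\theta-\pi/3$, where they decay faster than
exponentially. It equals $(x_2\pm ix_3)^{|m|}$ times an entire function of
$|x|$ and $x_1$, so it belongs to the domain.

\subsection{A uniform expansion}
Put $\lambda^0_n=h(2n+|m|+1)$.

\begin{proposition}\label{pr:weak}
There is $a_0$ with the following property for all $h\le1$ and $\ell\le1/2$.
On $\{|a|>a_0,\ |\arg a|<5\pi/12\}$, for each $n\ge0$ with $\lambda_n^0\le3$,
there is a holomorphic function $\lambda_n(a)$ such that $a\lambda_n(a)$ is a
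simple zero of $D(-a^2,\cdot)$ and, uniformly,
\begin{equation}\label{eq:lam}
\lambda_n(a)=\lambda_n^0+\tfrac b8\big(3(\lambda_n^0)^2+h^2-4\ell^2\big)
+O(b^2),\qquad b=a^{-3}.
\end{equation}
Every eigenpair $(-a^2,a\lambda)$ with $|\lambda|\le5/2$ is of this form. If
$|\arg a|\le\pi/3$, the index of $(-a^2,a\lambda_n(a))$ is $n$.
\end{proposition}

\begin{proof}
1. Consider an eigenpair with $|\lambda|\le4$, and let $\zeta=at$. Then
$P=\zeta^2Q$ with $Q=1+b\zeta-\lambda/\zeta+\ell^2/\zeta^2$. Put
$v=h\zeta\,\partial_\zeta y/y$ and $u=-v/(\zeta\sqrt Q)$, so that
\[
h\,\partial_\zeta u=\sqrt Q\,(u^2-1)-hu\,\partial_\zeta P/(2P).
\]
Consider a path in $|\zeta|\ge R_0$ along which $|Q|\ge c$,
$\partial_\zeta P/P=O(1/\zeta)$ and
$\Re(\sqrt Q\,d\zeta)\le-c|\sqrt Q\,d\zeta|$. If $R_0$ is large, the disk
$|u-1|\le1/100$ is forward invariant along it. The ray $\arg\zeta=\arg a$,
traversed inward, is such a path, and $u\to1$ at its infinite end. From this
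ray we reach every point of an annulus $R_1\le|\zeta|\le\delta_1/|b|$ by two
segments that avoid $|\zeta|<R_0$, lie where $Q$ is close to $1$, and have
directions within $\pi/24$ of that of $-a$. Here $R_1$ and $\delta_1$ are
absolute constants. Hence $|v+\zeta|\le|\zeta|/10$ on the annulus.

2. The Laurent coefficients of $v=\sum c_k\zeta^k$ thus satisfy
$|c_1+1|\le1/10$, $|c_k|\le2(|b|/\delta_1)^{k-1}$ for $k\ge1$, and
$|c_k|\le2R_1^{1-k}$ for $k\le1$. Also $c_0=\ell+hn$, where $n$ is the number
of zeros in $0<|\zeta|<R_1$. The coefficients of $\zeta^3,\zeta^2,\zeta,1$ in
$h\zeta\,\partial_\zeta v+v^2=P$ give
\begin{align*}
2c_1c_2&=b+O(b^2),& c_1^2+2(h+c_0)c_2&=1+O(b^2),\\
(h+2c_0)c_1+2c_{-1}c_2&=-\lambda+O(b^2),& c_0^2+2c_1c_{-1}&=\ell^2+O(b).
\end{align*}
So $c_2=-b/2+O(b^2)$, $c_1=-1-b(h+c_0)/2+O(b^2)$ and
$c_{-1}=(c_0^2-\ell^2)/2+O(b)$. Since $h+2c_0=\lambda_n^0$, it follows that
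$\lambda$ equals the right side of \eqref{eq:lam}.

3. The count $n$ is locally constant, and the zeros of $D$ with a given count
and $\lambda_n^0\le3$ stay in $|\lambda|\le7/2$. Their total multiplicity is
therefore independent of $a$. For $a>0$ the problem is a self-adjoint
Sturm--Liouville problem, whose $n$th eigenvalue is a simple zero of $D$ and
tends to $\lambda_n^0$ as $a\to\infty$. So the multiplicity is one.

4. For $a>0$ the eigenfunction has $n$ positive zeros. On a ray with
$0<|\varphi|<\pi/3$, the flux vanishes at both ends and $\Im P$ changes sign at
most once, so there is no zero. Thus $\nu=n$, and this persists for
$|\arg a|\le\pi/3$ by Lemma \ref{le:flux}(b).
\end{proof}

\subsection{Proof of Theorem \ref{th:weak}}
Take $E=-a^2$, $Z_1=a\lambda_{n_1}(a)$ and
$Z_2=\omega a\lambda_{n_2}(\omega a)$. With $k=(n_1-n_2)/N$ we have
$\lambda^0_{n_1}=1+k$ and $\lambda^0_{n_2}=1-k$. Since $(\omega a)^{-3}=-b$,
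equation \eqref{eq:kappa} reads
\begin{equation}\label{eq:branch}
\kappa=a\big(\lambda_{n_1}(a)+\lambda_{n_2}(\omega a)\big)
=2a\big(1+\tfrac34kb+O(b^2)\big).
\end{equation}
By Rouch\'e's theorem this has a unique solution $a$ near $\kappa/2$ for
$\kappa\in T$ with $|\kappa|\ge\kappa_0$, where $\kappa_0$ is independent of
$N$. The solution is simple and holomorphic in $\kappa$. Then $b=2g+O(g^2)$,
and $z_\bn=-2a^2/\kappa^2$ satisfies \eqref{eq:first}.

If two labels give the same resonance, they differ in $m$ or in $\beta_1$. So
the $N^2$ eigenfunctions are linearly independent, and by Herbst's theorem they
exhaust the cluster. For the same reason they exhaust the range of the rank
$N^2$ projector used in \cite{HV}. Exactly $N-|j|$ labels have $n_1-n_2=j$, so
\eqref{eq:szego} is a limit of Riemann sums. \qed

\section{The semiclassical limit of the zeros}\label{s:zeros}

In this section $\ell>0$ is fixed. A \emph{root} is a zero of $P$, and
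$W=\int\sqrt P\,dt/t$. A \emph{trajectory} is a maximal curve avoiding the
roots on which $\Re W$ is constant.

\subsection{Step 1. Profiles}
A \emph{profile} for $(E,Z)$ is a continuous function
$U:\C\setminus\{0\}\to\R$ with two properties.
\begin{enumerate}
\item[(P1)] Near each point that is not a root,
$U=\max(\Re W+c_+,-\Re W+c_-)$, where one of the constants may be $-\infty$.
\item[(P2)] $R=2t\,\partial U/\partial t$ is holomorphic near $0$, with
$R(0)=\ell$. For each $\delta>0$ it is holomorphic for large $t$ with
$|\arg t|\le\pi-\delta$, and $R\sim-t^{3/2}$ there.
\end{enumerate}
Such a function is subharmonic on $\C$. Let $\mu=\Delta U/2\pi$ on
$\C\setminus\{0\}$, and let $\Gamma$ be the union of its support and the roots.
Then $R^2=P$ off $\Gamma$. Apart from the roots, $\Gamma$ is a union of
trajectories. On each of them $U$ is constant, $U$ increases to both sides, and
$d\mu=|dW|/\pi$. There are no atoms.

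At a root $t_j$ of order $k$, the $k+2$ trajectories issuing from it cut a
small disk into sectors. In each sector $U$ is a convex function of $\Re W$
with slopes $\pm1$. So near the root
$U=U(t_j)\pm|\Re\int_{t_j}^tdW|$, and we call the sector positive or negative
accordingly. Two negative sectors cannot be adjacent, and a trajectory lies in
$\Gamma$ exactly when both of its sides are positive. Hence the valence of
$t_j$ in $\Gamma$ has the parity of $k$.

The same convexity near infinity, with (P2), shows that $\Gamma$ has exactly
one unbounded edge, in the direction $\arg t=\pi$. Thus $\Gamma$ is a finite
graph. It has no cycle, since $U$ would be constant on the cycle and larger
just inside. By parity, a bounded component contains exactly two roots,
counted with multiplicity. So either $\Gamma$ is connected, or it has exactly
one bounded component $\gamma$, which is an arc joining two simple roots or a
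double root. In the second case we call the profile \emph{split}.

\begin{lemma}\label{le:lim}
A profile is unique up to an additive constant. Suppose that $h\to0$,
$h|m|/2\to\ell$, and a sequence of eigenpairs converges to $(E,Z)$. Then
$(E,Z)$ has a profile. The zeros of $t^{-|m|/2}y$ accumulate only on $\Gamma$,
and $h$ times their counting measure converges vaguely to $\mu$.
\end{lemma}

\begin{proof}
Let $U,U'$ be two profiles. After adding a constant they agree near infinity,
and $U-U'$ is constant near $0$. Since $|\nabla U|=|\nabla U'|$ almost
everywhere, the function $f=(U-U')_+$ satisfies
\[
\int f\,\Delta(U+U')=-\int_{U>U'}\big(|\nabla U|^2-|\nabla U'|^2\big)=0 .
\]
So $f$ vanishes on the support of $\Delta(U+U')$, and it is subharmonic
elsewhere. Hence $f=0$, and by symmetry $U=U'$.

For an eigenfunction, $v=hty'/y$ solves $htv'=P-v^2$ with $v(0)=h|m|/2$. So $v$
stays within $\ell/2$ of $\ell$ on a fixed small disk. By Gronwall's
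inequality, the functions $\frac h2\log(|y|^2+|hty'|^2)$ are locally uniformly
Lipschitz on $\C\setminus\{0\}$. Let $U$ be a subsequential limit. Near a point
that is not a root, $y$ is a combination of two solutions
$P^{-1/4}e^{\pm W/h}(1+O(h))$. This gives (P1) and shows that
$h\log|y|\to U$ locally uniformly off $\Gamma$. Property (P2) follows from the
bound near $0$ and \eqref{eq:inf}. The subharmonic functions $h\log|y|$
converge in $L^1_{\rm loc}$, so their Laplacians converge.
\end{proof}

\subsection{Step 2. Location of the roots}
For $t_1,t_2\in T$ put $s=\ell^2/(t_1t_2)$ and $t(x)=(1-x)t_1+xt_2$, and define
\begin{equation}\label{eq:I}
\cI=\frac{(t_2-t_1)^2}{\pi}\int_0^1\sqrt{x(1-x)}\;
\frac{\sqrt{t(x)+s}}{t(x)}\,dx .
\end{equation}
The root is principal; note that $\arg(t+s)\in[-\pi/3,2\pi/3]$. If $t_1,t_2$
are roots of $P$, then the third root is $t_3=-s$. If $t_3$ is not on the
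segment, then $\cI=\frac1{2\pi i}\oint\sqrt P\,dt/t$ around the segment, with
$\sqrt P=-\sqrt{(t-t_1)(t-t_2)}\sqrt{t+s}$. So $\cI$ is holomorphic in $(E,Z)$,
and
\begin{equation}\label{eq:dI}
(\partial_Z\cI,\partial_E\cI)=\frac1{2\pi}\int_0^1
\frac{(1,\,t(x))\,dx}{\sqrt{x(1-x)}\sqrt{t(x)+s}} .
\end{equation}
We write $r_j=|t_j|$, with $r_1\le r_2$. We call $(E,Z)$ \emph{aligned} if
$A=B=0$, that is, if $P$ is real on $\bar\omega\R_+$.

\begin{lemma}\label{le:rays}
Let $(E,Z)$ have a profile. Then (a) and (b) of Lemma \ref{le:flux} hold.
\begin{enumerate}
\item[(i)] If $Z\in S$, $\Im Z\ge0$ and the pair is not aligned, then the
profile is split and $\Gamma\cap S=\gamma\subset S^\circ$. The endpoints
$t_1,t_2$ of $\gamma$ lie in $T$.
\item[(ii)] If the pair is aligned, the roots are $t_j=\bar\omega r_j$ with
$r_1\le r_2\le r_3$. With $\gamma=[t_1,t_2]$ we have
$\Gamma\cap S=\gamma\cup\{t_3\}$, and the profile is split if $r_2<r_3$.
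\end{enumerate}
In both cases $\mu(\gamma)=\cI$. If in Lemma \ref{le:lim} the eigenpairs have
$Z\in S$, then $h\nu\to\mu(\gamma)$, the case $\Im Z<0$ being reduced to these
by conjugation.
\end{lemma}

\begin{proof}
1. Consider an interval of a ray on which $P\notin(-\infty,0]$. There
$r\partial_rU=\Re R\ne0$. By (P1) this slope can change sign only from negative
to positive, and it does so exactly where the ray meets $\Gamma$. It is
positive near $0$. Recall also that $\Im P=2\Re R\,\Im R$.

Take the ray $\bar\omega\R_+$ and a pair that is not aligned. At infinity
$\Im R>0$. If $\Im P$ has no positive zero, then $\Re R>0$ throughout, which
forces $\Im P>0$. So $A>0$ or $B>0$. If $A>0>B$, then $U$ increases up to the
zero $r_0$ of $\Im P$. It decreases near infinity, hence on all of
$(r_0,\infty)$. The resulting strict maximum cannot lie inside an edge of
$\Gamma$. It cannot be a simple root, which has at most one negative sector. It
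cannot be a multiple root, because $r_0$ is a simple zero of $\Im P$. Thus, if
$A\ge0$, the ray misses $\Gamma$ and $\Im R>0$ on it. The conjugate statement
holds on $\omega\R_+$.

On $\R_+$, the function $U$ tends to $-\infty$ at both ends. If $E,Z$ are real,
this forces two positive roots, counted with multiplicity; then $Z>0$ if
$E\le0$. Otherwise $\Im P$ must change sign, which gives (a). As above, the ray
then misses $\Gamma$, and $\Im R<0$ on it if $\Im Z>0$. Property (b) follows as
in Lemma \ref{le:flux}; for an aligned pair use part 3 below.

2. In case (i), $\partial S$ misses $\Gamma$, so the unbounded component of
$\Gamma$ misses $S$. If $E,Z$ are real, $S$ contains the two positive roots.
Otherwise, follow $R$ out along $\bar\omega\R_+$, across a large arc, and back
along $\R_+$. Its argument increases by $\pi/2+\pi/2+\pi$, so $P=R^2$ has two
roots in $T^\circ$, and $\gamma\subset T^\circ$. Finally,
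$\mu(\gamma)=\frac1{2\pi i}\oint_\gamma R\,dt/t=\cI$ by deformation of the
contour.

3. In case (ii), $U$ increases along the ray up to the first root $t_1$. If
$t_1$ is simple, the sector facing $0$ is negative and the other two are
positive. So the ray lies in $\Gamma$ from $t_1$ to a next root $t_2$, which
exists by (P2). If $t_1$ is multiple, put $t_2=t_1$. The product of the roots
shows that $t_3$ is on the ray too.

Beyond $t_3$ the ray is a trajectory not in $\Gamma$. If $r_2<r_3$, one of its
sides is therefore negative at $t_3$, and the sector facing $t_2$ is positive.
So $U$ increases from $t_3$ all the way to $t_2$, and the profile is split. An
edge meeting $S^\circ$ can reach $\partial S$ only at a root. It would create a
cycle or contradict $U(t_3)<U(t_2)$, so there is none. The equality
$\mu(\gamma)=\cI$ follows from $d\mu=|dW|/\pi$.

4. In case (i) the limit of $h\nu$ follows from Lemma \ref{le:lim} and
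\eqref{eq:inf}. In case (ii) we must also show that the zeros near an interior
point of $\gamma$ lie in $S$. There $\Re P<0$, so $|y|^2$ is a convex function
of $\varphi=\arg t$. A zero with $\varphi<-\pi/3$ would give
$\partial_\varphi|y|^2\ge0$ on the ray. But
$\partial_\varphi|y|^2=-2J/h<0$ there, by Lemma \ref{le:flux}(c).
\end{proof}

\subsection{Step 3. The two groups of zeros stay apart}
A \emph{classical triple} is defined like an exact one, except that its two
pairs are required to have profiles. It satisfies \eqref{eq:dich}. Let
$\cK=\{w\neq0:0<\arg w<2\pi/3\}$. The following statement is proved in the
appendix.

\begin{proposition}\label{pr:cone}
Let $\arg E\in[-2\pi/3,-\pi/3]$, and let $(E,Z)$ and $(E,Z')$ have profiles,
with $Z\ne Z'$. If $\arg E=-\pi/3$, assume that one of the pairs is aligned.
Then $Z-Z'$ or $Z'-Z$ lies in $\cK$.
\end{proposition}

\begin{lemma}\label{le:split}
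If a classical triple has $(E,Z_1)\in X$, then its first pair is not aligned
and has a split profile.
\end{lemma}

\begin{proof}
If $E,Z_1$ are real, then $Z_1=0$ and Lemma \ref{le:rays}(i) applies. So let
$\Im E<0<\Im Z_1$, and suppose that the pair is aligned or that $\Gamma$ is
connected. We claim that
\[
(E^*,Z^*)=(\overline{\omega^2E},\ \omega^2\bar Z_1)
\]
has a profile. If the pair is aligned, it equals $(E^*,Z^*)$ and there is
nothing to prove.

1. Let $\Gamma$ be connected, and normalize $U=0$ on $\Gamma$. The set
$G=\{U=0\}$ is a graph made of trajectories. By (P2) it has three unbounded
edges, in the directions $\pm\pi/3$ and $\pi$. Each bounded face contains $0$
by the maximum principle, so $G$ has at most one cycle.

Suppose $P$ has $V$ distinct roots. Their valences in $G$ add up to $2V+3$. If
the component containing them has $c$ cycles, it has $V-1+c$ bounded edges and
$5-2c$ unbounded ones. Hence $c=1$ and $G$ is connected. The cycle bounds a
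face $D_\bullet\ni0$, on which $U<0$, so it contains no edge of $\Gamma$. As
$\Gamma$ contains $V-1$ of the $V$ bounded edges, the cycle is a single loop.

2. Let $D_0,D_\pm$ be the unbounded faces, in the directions $0,\pm2\pi/3$. The
loop borders just one of them. Choose $D'\in\{D_+,D_-\}$ not bordering it. No
edge has $D'$ on both sides: such an edge would cut off a bounded part of $G$,
surrounded by $D'$ and containing the loop. Put
\[
\tilde U=-|U|\ \text{ on }D'\cup D_\bullet,\qquad
\tilde U=|U|\ \text{ elsewhere}.
\]
Every edge has $\tilde U>0$ on at least one side, so (P1) holds. Property (P2)
holds after rotating $D'$ to the direction $0$.

If $D'=D_+$, we obtain a profile for $(\bar\omega^2E,\omega^2Z_1)$. Here
$\bar\omega^2E\notin S$ and $\omega^2Z_1\notin S$, contradicting (b). So
$D'=D_-$, and $(\omega^2E,\bar\omega^2Z_1)$ has a profile. Conjugation proves
the claim.

3. Both $(E^*,Z^*)$ and $(E^*,\bar Z_2)$ now have profiles, and
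$\arg E^*\in[-2\pi/3,-\pi/3]$. If $\arg E^*=-\pi/3$, then $E=E^*$, and (b)
forces $\arg Z_1=\pi/3$, so $(E^*,Z^*)$ is aligned. Thus Proposition
\ref{pr:cone} applies. But $Z^*-\bar Z_2=\omega^2\bar\kappa$ has argument in
$[2\pi/3,\pi]$, a contradiction.
\end{proof}

By \eqref{eq:dich} and Lemmas \ref{le:rays} and \ref{le:split}, each pair of a
classical triple has a distinguished arc $\gamma$. We call the two numbers
$\mu(\gamma)$ the \emph{actions} of the triple.

\subsection{Step 4. An a priori bound}

\begin{lemma}\label{le:bound}
Fix $\bI\in\triangle$, with $I_1+I_2+2\ell=1$, and $\delta>0$. Along a sequence
of classical triples with actions $\bI$ and $|\kappa|\ge\delta$ that tends to
infinity, we have $E=-a^2$ with
\[
a\to\infty,\quad\kappa=2a+o(1),\quad Z_1/a\to2(I_1+\ell),\quad
Z_2/(\omega a)\to2(I_2+\ell).
\]
\end{lemma}

\begin{proof}
1. Consider one pair $(E,Z)\to\infty$ with action $I$, and let $L$ be the
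largest modulus of a root. Then $\operatorname{diam}\gamma=o(L)$, since
otherwise $\int_\gamma|dW|\ge cL^{3/2}$ along a subsequence.

Suppose $Z\in S$, say with $\Im Z\ge0$. Write $t_j=\bar\omega r_je^{i\sigma_j}$
for $j=1,2$, with $\sigma_j\in[0,\pi/3]$. As $Z=\ell^2\sum_{j=1}^31/t_j$, the
inequality $A\ge0$ reads
\[
\sin(\sigma_1+\sigma_2)/r_3\le\sin\sigma_1/r_1+\sin\sigma_2/r_2 .
\]
Hence $r_3\ge r_1/2$; when $\sigma_1=\sigma_2=0$, use Lemma \ref{le:rays}(ii).
Since $r_1r_2r_3=\ell^2$ and $t_2-t_1=o(L)$, it follows that $r_2=o(r_3)$. Now
\eqref{eq:I} gives
\[
I\,\big(1+O(r_2/r_3)\big)=\tfrac12\sqrt s\,(\sqrt{t_2}-\sqrt{t_1})^2
=\tfrac12\sqrt s\,(t_1+t_2)-\ell .
\]
So $r_2=O(r_3^{-1/2})$. From $E=t_1+t_2-s$ and $Z=s(t_1+t_2)-t_1t_2$ we obtain
\begin{equation}\label{eq:large}
\sqrt s=\sqrt{-E}+O(1/E),\qquad Z=2(I+\ell)\sqrt s+O(1/E),\qquad\sqrt s\in S .
\end{equation}

2. Suppose instead that $(E,Z_1)\in X$. Then $Z_2\in S$ by (b). Also
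$\Im(\bar\omega Z_1)\ge0$, which with \eqref{eq:kappa} gives
$|\kappa|\le2|Z_2|$. So the second pair tends to infinity, and $Z_1,Z_2$ are
$O(|E|^{1/2})$ by \eqref{eq:large}. The first cubic then has one root near $E$
and two small roots, which $\gamma$ must join. Integrating $\sqrt P\,dt/t$ over
$|t|=|E|/2$ gives
\[
\frac{Z_1}{2\sqrt{-E}}=\pm I_1\pm\ell+O(|E|^{-3/2}).
\]

3. In all cases $E\to\infty$, and $Z_1$, $\bar\omega Z_2$ and $\kappa$ are real
multiples of $\sqrt{-E}$ up to $o(1)$. Since $\kappa\in T$ and
$|\kappa|\ge\delta$, one square root $a$ of $-E$ has argument within $o(1)$ of
$[-\pi/3,0]$. Then $\arg E$ is within $o(1)$ of $[\pi/3,\pi]$. This excludes
case 2 and its image under the involution. So \eqref{eq:large} holds for both
pairs, with $\sqrt s\sim a$ and $\sqrt s\sim\omega a$ respectively.
\end{proof}

\section{Continuation of the resonances: proof of Theorem \ref{th:main}}
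\label{s:cont}

Fix a sequence of labels with $N\to\infty$ and
$(n_1,n_2)/N\to\bI\in\triangle$. Let
$K=\{\kappa\in T:\delta\le|\kappa|\le\kappa_1\}$, where $\delta>0$ is
arbitrarily small and $\kappa_1$ is large. By Lemma \ref{le:bound}, we can
choose $M$ so that all classical triples with actions $\bI$ and $\kappa\in K$
have norm less than $M-1$. We also take $M$ larger than the norm of the branch
\eqref{eq:branch} on $K$. Let $\mathcal V_N$ be the compact set of exact
triples with $\kappa\in K$ and norm at most $M$. A \emph{limit triple} is a
subsequential limit of points of $\mathcal V_N$. It is classical, by Lemma
\ref{le:lim}.

\subsection{Extension of the index}
Let $p$ be a limit triple whose first profile is split. Take a Jordan curve
$C_p$ closely surrounding $\gamma$. By Lemma \ref{le:lim}, for large $N$ and
triples in a fixed neighborhood of $p$, the first eigenfunction has no zero
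near $C_p$. Nearby limit triples are therefore split too, with their arc inside
$C_p$ and first action $\frac1{2\pi i}\oint_{C_p}R\,dt/t$.

By Lemma \ref{le:split} and compactness, finitely many such neighborhoods cover
the part of $\mathcal V_N$ where $(E,Z_1)\in X$, for large $N$. On this part,
define $\nu_1$ as the number of zeros inside $C_p$. Where $Z_1\in S$, define
$\nu_1$ as the index. For large $N$ all these definitions agree on overlaps.
Otherwise a sequence of counterexamples would have a limit for which both
counting regions contain $\gamma$ in their interior and no other point of
$\Gamma$ in their closure, contradicting Lemma \ref{le:lim}. For the region $S$
we use here that the limit is not aligned.

By \eqref{eq:dich}, $\nu_1$ is a locally constant function on $\mathcal V_N$.
Define $\nu_2$ using the involution. Along convergent sequences,
$(h\nu_1,h\nu_2)$ tends to the actions of the limit.

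\subsection{Absence of branch points}
Let $\mathcal W_N=\{\nu_1=n_1,\ \nu_2=n_2\}\subset\mathcal V_N$. For large $N$
its points have norm less than $M$. So $\mathcal W_N$ is compact and open in
the set of all exact triples over $K$. Its fiber over $\kappa$ is a compact
open subset of the analytic set
\[
\{(E,Z_1):D(E,Z_1)=D(\omega^2E,\omega(\kappa-Z_1))=0\},
\]
and hence is finite. The sum of the intersection multiplicities over the fiber
is locally constant in $\kappa$, and so constant on $K$.

We compute it at $\kappa=\kappa_1e^{-i\pi/6}$. By Lemma \ref{le:bound}, if
$\kappa_1$ and then $N$ are large, every point of the fiber has $a$ close to
$\kappa/2$ and both pairs in the range of Proposition \ref{pr:weak}. Moreover
$|\arg a|$ and $|\arg\omega a|$ are less than $\pi/3$. The last assertion of
that proposition shows that the fiber consists of the simple solution of
\eqref{eq:branch}.

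Thus each fiber is one simple point $\Phi_N(\kappa)$. By the implicit function
theorem, $\Phi_N$ is holomorphic in a neighborhood of $K$. It continues the
branch \eqref{eq:branch}, and it is bounded by $M$ on $K$. In particular,
$z_\bn$ continues analytically as a resonance up to $g=4/\delta^3$.

Limits of $\Phi_N(\kappa)$ have actions $\bI$. For $|\kappa|$ near $\kappa_1$,
Lemma \ref{le:bound} and the identity $\mu(\gamma)=\cI$ show that they are
given by the local solution of \eqref{eq:BS}. By Vitali's theorem, $\Phi_N$
converges in $K^\circ$ to a holomorphic map $\Phi$. Since $\delta$ is
arbitrary, $2E/\kappa^2$ evaluated on $\Phi$ extends $\cE$ to $\Im g>0$.

\subsection{Convergence for real fields}
Fix a real $\kappa_*\in(\delta,\kappa_1)$. Let $\mathcal C$ be the set of
subsequential limits of $\Phi_N(\kappa_N)$, over all sequences
$\kappa_N\to\kappa_*$ in $K$. We prove that $\mathcal C$ is a single point.

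For small $r$, the sets $\Phi_N(K\cap\{|\kappa-\kappa_*|\le r\})$ are
connected, and their lower limit is nonempty by the convergence in $K^\circ$.
Their upper limit is therefore compact and connected. So is the intersection of
these upper limits over $r$, which is $\mathcal C$. It contains every cluster
point of $\Phi(\kappa)$ as $\kappa\to\kappa_*$.

Let $p\in\mathcal C$ have both profiles split. The derivative in $Z$ of each
action is a period of the holomorphic differential $dt/\sqrt P$ over a
nontrivial cycle, so it is nonzero. Near $p$, the limit triples with actions
$\bI$ thus lie on a holomorphic curve parametrized by $E$. Denote the value of
\eqref{eq:kappa} on this curve by $\kappa_p(E)$.

At most one point of $\mathcal C$ is not of this kind. Indeed, by Lemmas
\ref{le:rays} and \ref{le:split}, either its second pair or the conjugate of
its first pair is aligned. The latter gives $\arg\kappa=-\pi/3$, which is
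excluded. So the second pair is aligned, with $r_2=r_3=c$ and
$r_1=\ell^2/c^2$. Its action is
\begin{equation}\label{eq:top}
\frac1\pi\int_{r_1}^c\sqrt{r-r_1}\,(c-r)\,\frac{dr}r=I_2 .
\end{equation}
The left side increases strictly with $c$, so this determines the point, which
we call $p_c$. There $E<0$ and $Z_1>0$.

Suppose $\mathcal C$ has more than one point. Then it has no isolated point, so
$\kappa_p\equiv\kappa_*$ for every $p\in\mathcal C\setminus\{p_c\}$. The points
$\Phi(\kappa)$ with $\kappa\in K^\circ$ cannot accumulate at such a $p$. Hence
$p_c\in\mathcal C$, and $p_c$ is a limit of points $p$ with $\kappa_p'=0$. But
$\kappa_p'=-\tau_1-\omega\tau_2$, where $\tau_j=\partial_E\cI/\partial_Z\cI$ is
evaluated at the $j$th pair. By \eqref{eq:dI}, $\tau_1$ has a positive limit as
$p\to p_c$. For the second pair, the weight in \eqref{eq:dI} has argument in
$[-\pi/3,\pi/6]$, and its integral diverges in the limit, at $x=1$ only. So
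$\tau_2\to\bar\omega c$, and $\kappa_p'$ has a negative limit. This is a
contradiction.

\subsection{Conclusion of the proof}
We have shown that $\cE(\bI,\cdot)$ has a boundary value at every $g>0$, and
that $z_\bn(g_N)\to\cE(\bI,g)$ whenever $(n_1,n_2)/N\to\bI$ and $g_N\to g$.
Since the sequences are arbitrary, this gives joint continuity of $\cE$ and
part (1). Part (2) follows by Riemann sums, the factor $2$ coming from the two
signs of $m$.

It remains to prove (3). For each $E<0$ there is a unique real $Z_1(E)$ for
which $P$ has two positive roots with $\cI=I_1$. Aligned pairs
$(\omega^2E,\omega Y)$ with roots ordered as in Lemma \ref{le:rays}(ii) and
$\cI=I_2$ exist exactly for $E\le E_c=-2c-\ell^2/c^2$, with $c$ given by
\eqref{eq:top}. Then $Y=Y(E)>0$ is unique. These statements follow from
\eqref{eq:dI} and the monotonicity in \eqref{eq:top}. Formula \eqref{eq:dI}
also shows that $Z_1'$ and $Y'$ are negative.

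So $\kappa=Z_1+Y$ decreases from $+\infty$ to a value $\kappa_c>0$ as $E$
increases to $E_c$. By definition, $g_c=4/\kappa_c^3$. For $g<g_c$ the inverse
function gives a real analytic continuation of the solution of \eqref{eq:BS},
and this must equal $\cE$. Conversely, if $\cE(\bI,g)$ is real, then $Z_1$ is
real by (a) and the second pair is aligned. The triple then belongs to the
family just described, and $g\le g_c$.

Finally, an exact triple with $\kappa>0$ and $\Im E>0$ would have $\Im Z_1<0$,
and hence $A,B<0$ for its second pair. Lemma \ref{le:flux} excludes this, so
$\Im\cE\le0$. \qed

\section{Appendix: The action integral}

We prove Proposition \ref{pr:cone}. Fix $E$ as there. Call $Z$
\emph{admissible} if $P$ has two roots $t_1,t_2\in T$ with $\cI\ge0$, and if in
addition $r_3\ge r_2$ when both lie on $\bar\omega\R_+$. In that last case the
pair is aligned. By Lemma \ref{le:rays}, $Z$ and $Z'$ are admissible.

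Write $t_j=r_je^{-i\alpha_j}$ and $\sigma_j=\pi/3-\alpha_j$ for $j=1,2$, with
$r_1\le r_2$. Then $s=r_3e^{i\alpha}$, where $\alpha=\alpha_1+\alpha_2$. The
hypothesis on $E$ gives $\Im(\omega E)\le0$, that is,
\begin{equation}\label{eq:LM}
r_3\sin(\sigma_1+\sigma_2)\ge r_1\sin\sigma_1+r_2\sin\sigma_2 .
\end{equation}

\medskip\noindent
1. \emph{At an admissible point that is not aligned,
$0<\alpha_2\le\alpha_1<\pi/3$.}
Since $E$ is not real, we may assume $t_1\ne t_2$. The integrand in
\eqref{eq:I} has argument in
$[\frac12\min\alpha_j,\ \frac12\alpha+\max\alpha_j]$, an interval of length at
most $\pi/2$. So $\cI\ne0$, and $\cI$ has argument $2\vartheta+\vartheta'$,
where $\vartheta'$ is in that interval and
\[
\vartheta=\arg(t_2-t_1)=-\alpha_2+\arg(1-t_1/t_2).
\]
If $\alpha_1<\alpha_2$, then $\vartheta\in(-\alpha_2-\pi/2,-\alpha_2)$ and
$2\vartheta+\vartheta'\in(-2\pi,0)$, which is impossible. So
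$\alpha_2\le\alpha_1$. Now $|2\vartheta+\vartheta'|<2\pi$, so
$2\vartheta+\vartheta'=0$ and $\vartheta\le0$. If $\alpha_2=0$, then either
$\vartheta>0$ or $E$ is real. Hence $\alpha_2>0$.

Suppose $\alpha_1=\pi/3>\alpha_2$, and put $\eta_j=\omega t_j$. Then
$\eta_1=r_1$, $\eta_2=r_2e^{i\sigma_2}$ and $\eta_3=r_3e^{-i\sigma_2}$. Here
$r_3\ge r_2$ by \eqref{eq:LM}, and $\Re\eta_2>\eta_1$ because $\vartheta\le0$.
With principal roots,
\[
\pi\cI=\int_{\eta_1}^{\eta_2}\sqrt{\eta-\eta_1}\,\sqrt{\eta_2-\eta}\,
\sqrt{\eta_3-\eta}\;\frac{d\eta}\eta .
\]
Integrate horizontally to $\Re\eta_2$ and then vertically. On the first leg,
$\Im[(\eta_2-\eta)(\eta_3-\eta)]=\eta(r_3-r_2)\sin\sigma_2\ge0$, so the
integrand has nonnegative imaginary part. On the second leg, the product of the
roots has argument in $(0,\pi/2)$, and $d\eta/\eta$ has argument in
$(\pi/6,\pi/2]$. Thus $\Im\cI>0$, a contradiction.

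\medskip\noindent
2. \emph{At such a point, $1/\partial_Z\cI\in\cK$.}
Since $r_1\le r_2$ and $\sigma_1\le\sigma_2$, the right side of \eqref{eq:LM}
is at least $\frac12(r_1+r_2)(\sin\sigma_1+\sin\sigma_2)$. Hence
\begin{equation}\label{eq:r3}
r_3\ge\tfrac12(r_1+r_2).
\end{equation}
Put $u_j=t_j+s$, so that $\arg u_j\in(-\alpha_j,\alpha)$. The substitution
$x=u_1/(u_1+v)$ in \eqref{eq:dI}, followed by analytic continuation from
$u_j>0$, gives
\[
\partial_Z\cI=\frac1{2\pi}\int_0^\infty
\frac{dv}{\sqrt v\,\sqrt{v+u_1}\,\sqrt{v+u_2}} .
\]
It suffices to show that $\Theta(v)=\arg(v+u_1)+\arg(v+u_2)$ lies in
$(0,4\pi/3)$. The upper bound is clear. By \eqref{eq:r3} and
$\sin\alpha>\sin\alpha_j$, we have $\Im u_1>0$ and $\Im(u_1+u_2)>0$. If
$\Im u_2\ge0$, we are done. Otherwise $\Theta(0)\in(-\pi/3,2\pi/3)$, and
\[
\Im(e^{-i\alpha/2}u_1u_2)=(r_3^2-r_1r_2)\sin\tfrac{3\alpha}2
+r_3(r_2-r_1)\sin\tfrac{\alpha_1-\alpha_2}2\ge0
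\]
shows that $\Theta(0)\ge\alpha/2$. So $\Im(u_1u_2)>0$. Then
$\Im[(v+u_1)(v+u_2)]>0$ for all $v\ge0$, and $\Theta(v)\in(0,\pi)$ by
continuity.

\medskip\noindent
3. \emph{Following the admissible set.}
By parts 1 and 2, near a point that is not aligned, the admissible set is an
analytic arc parametrized by $\cI\geq0$, with $dZ/d\cI\in\cK$. Formula
\eqref{eq:dI} gives $|dZ/d\cI|\le C(1+|Z|)^{1/4}$. Follow the arc with $\cI$
decreasing. It stays bounded, and its limit points are admissible. Indeed, if
both roots tend to $\bar\omega\R_+$, then \eqref{eq:r3} and the reality of
$\cI$ force $r_3\ge r_2$. So the arc ends either at an aligned point or at a
point with $\cI=0$.

If $\cI=0$, then $t_1=t_2=\tau$ and $E=2\tau-\ell^2/\tau^2$. The derivative of
the right side has positive imaginary part on the convex set $T^\circ$. So a
solution $\tau\in T^\circ$, if there is one, is the only solution in $T$.

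If $\arg E<-\pi/3$, there are no aligned points. All arcs end at the same
point, so $Z$ and $Z'$ lie on one arc, and the proposition follows because
$\cK$ is a convex cone.

Let $\arg E=-\pi/3$, and suppose $Z'$ is aligned. The aligned admissible points
are the $Z=\omega Y$ for which $r^3-|E|r^2+Yr-\ell^2$ has three positive zeros.
They form a segment $Y_-\le Y\le Y_+$, with $r_1=r_2$ at $Y_-$ and $r_2=r_3$ at
$Y_+$. If $Z$ is on this segment, we are done, since $\omega\in\cK$. The double
root at $Y_-$ rules out a solution $\tau\in T^\circ$. So otherwise the arc
through $Z$ ends on the segment. Near a point of the segment with $Y<Y_+$, the
function $\cI$ is holomorphic and injective, and it is real only on
$\omega\R$. Hence the arc ends at $\omega Y_+$, and
\[
Z-Z'=(Z-\omega Y_+)+(\omega Y_+-Z')\in\cK . \qed
\]

\end{document}
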